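\documentclass[10pt,conference]{IEEEtran}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\head}[1]{\vskip 0.2cm\noindent{\it #1}.}

\begin{document}

\title{Decay of Logical Coherence in Surface Codes: Constant Noise Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a surface code in which every qubit is rotated by the same angle $\theta$ about the $Z$ axis, after which the syndrome is measured and a minimum weight correction is applied. We compare the coherent part of the resulting logical noise with the logical error probability. We show that for every small enough fixed $\theta$ their ratio decays exponentially with the code distance, both for the toric code and for the rotated planar code. Earlier proofs required $\theta$ to vanish as the code grows. It follows that the logical noise is asymptotically a Pauli channel, even given the syndrome, and that its error rate is exponentially larger than the one predicted by twirling the physical noise.
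\end{abstract}

\section{Introduction}

We study quantum information stored in a surface code of distance $L$, when all qubits suffer the same small rotation and the syndrome is decoded by minimum weight matching. Such coherent errors are more harmful than random Pauli errors of the same infidelity $r$. Their diamond distance to the identity is of order $\sqrt r$ instead of $r$, and under repetition their amplitudes add. We ask whether these features survive at the logical level {\it when the angle is fixed and the code grows}.

Bravyi, Englbrecht, K\"onig and Peard \cite{BEKP} simulated this protocol on the rotated planar code. They found that the logical noise approaches a Pauli channel as $L$ increases, and that twirling the physical noise nevertheless underestimates the logical error rate. For a fixed code and vanishing noise, suppression of coherence was proved in \cite{Beale}, \cite{Huang}. The strongest result we know for growing codes is that of Iverson and Preskill \cite{IP}. They treat the toric code with an angle of order at most $1/L$, and leave the case of a constant angle as an open problem. Constant angles have been investigated numerically and through statistical mechanics in \cite{Venn}, \cite{Behrends}. Recently, thresholds against coherent errors were proved for quantum LDPC codes \cite{Han}, \cite{Tamiya}, in the second work by Fourier analysis and a cluster expansion. These theorems show that the logical noise is small. Our question is how its two parts compare, and we answer it for both lattices.

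The difficulty is that both parts are roughly of order $\theta^L$, so their exponential rates must be separated. This requires a sharp lower bound on a sum of complex amplitudes, in the presence of about $\theta^2L^2$ background errors which influence the decoder. Our strategy is borrowed from the analysis of classical LDPC codes by Kudekar and Macris \cite{KM}. They pass by duality to a model whose weights are not positive and apply the two replica expansion of Berretti \cite{Berretti}, in which only the clusters touching a given set are expanded. The remaining partition function is then bounded by going back to the other side of the duality. Here the two replicas are a ket and a bra, and duality shows that the remaining factor sums to one over the syndromes.

We add three ingredients. The output of the decoder is included in the clusters, as is done for stochastic errors in \cite{KP}. The lower bound is obtained from trial vectors whose overlap with the noisy state can be computed exactly. Finally we count errors along logical paths, in the tradition of \cite{Dennis}, \cite{Beverland}. The count reveals the mechanism: equivalent errors of equal weight interfere constructively, and a minimum weight decoder does not see their number.

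In section \ref{sec:pauli} we deduce the two observations of \cite{BEKP} for small angles. Our noise model is the basic one of \cite{BEKP} and \cite{IP}. We do not treat the other axes and the nonuniform angles that \cite{IP} also allows.

\section{Decay of Coherence}

Let $L$ be odd. Each code is described by a graph whose set of edges $E$ is the set of qubits. For the {\it toric code} this is the $L\times L$ square lattice on a torus, and all vertices are $X$ checks. For the {\it rotated code} the vertices are the points $(j,y)\in\{0,\dots,L\}^2$ with $j+y$ even, and $(j-1,y)$ is joined to $(j,y\pm1)$. Here columns $0$ and $L$ are boundaries and the other vertices are $X$ checks. In both cases {\it layer $j$} is the set of edges between columns $j-1$ and $j$.

Sets are added modulo two. The syndrome $\partial a$ of $a\subset E$ is the set of checks of odd degree in $a$. The class $[a]$ has a first bit, which is the parity of the number of edges of $a$ in layer $1$. On the torus it has a second bit, the parity of the number of its edges between rows $0$ and $1$. If $\partial a=\emptyset$, the operator $Z^a$ acts on the code as the logical operator $\bar Z^{[a]}$. If moreover $[a]\neq0$, then $a$ contains a {\it logical path}, that is, a simple path joining the two boundaries or a simple cycle of nonzero class. A logical path has at least $L$ edges. We will often use the {\it parity rule}: the numbers of edges of $a$ in layers $j$ and $j+1$ have the same parity if and only if $\partial a$ has an even number of checks in column $j$.

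The noise applies $e^{i\theta Z}$ to each qubit. We take $0<\theta<\pi/2$ and set $t=\sin\theta$. For $F\subset E$ let
\begin{equation}\nonumber
A^F_h(s)=\sum_{\substack{a\subset F\\ \partial a=s,\ [a]=h}}(i\sin\theta)^{|a|}(\cos\theta)^{|F|-|a|}
\end{equation}
and write $A_h=A^E_h$. A minimum weight decoder assigns to each syndrome $s$ a smallest set $R(s)$ with $\partial R(s)=s$. Ties are broken arbitrarily. After measurement and correction the logical state is acted on by
\begin{equation}\label{kraus}
K_s=\sum_h A_{h+[R(s)]}(s)\,\bar Z^h .
\end{equation}
We define the logical error probability and the coherence by
\begin{align*}
\eps&=\sum_s\sum_{h\neq[R(s)]}|A_h(s)|^2,\\
B&=\frac12\sum_s\sum_{h\neq h'}|A_h(s)||A_{h'}(s)| .
\end{align*}
Thus $\eps$ is the entanglement infidelity of the logical channel, and $B$ bounds its off-diagonal terms without using any cancellation between syndromes. Cauchy-Schwarz only gives $B=O(\sqrt\eps)$.

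\begin{theorem}[Decay of Coherence]\label{thm1}
There are numerical constants $\theta_0,c>0$ such that the following holds for $0<\theta\le\theta_0$, all odd $L\geq L_0(\theta)$ and every minimum weight decoder. For the toric code
\begin{equation}\label{toric}
B\le(2t)^Le^{9tL/2},\qquad \eps\geq(2t)^Le^{5tL},
\end{equation}
and for the rotated code
\begin{equation}\label{rotated}
B\le(4t)^Le^{L/800},\qquad \eps\geq(4t)^Le^{L/400}.
\end{equation}
In both cases $\eps\le(ct)^L$ and
\begin{equation}\label{main}
B\le e^{-\kappa L}\eps ,
\end{equation}
with $\kappa=t/2$ and $\kappa=1/800$ respectively.
\end{theorem}
\vskip 0.2cm
\noindent{\it Remark}: $L_0$ has to depend on $\theta$. For fixed $L$ and $t\to0$, $B$ is of order $t^L$ while $\eps$ is of order $t^{L+1}$.

In all estimates we first take $t$ small enough and then $L$ large enough. The letter $C$ denotes numerical constants, $o(1)$ is a quantity that vanishes with $t$, and $\lambda=\ln(1/t)$.

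\section{Duality Formulas}

Attach a spin $\tau_v=\pm1$ to each check, set $\tau_v=1$ on boundary vertices, and let $\chi$ be a character of the group of classes. Expanding the product below gives a MacWilliams identity,
\begin{align*}
\sum_{s,h}&A^F_h(s)\,\chi(h)\prod_{v\in s}\tau_v\\
&=\prod_{uv\in F}\bigl(\cos\theta+i\sin\theta\,\chi([uv])\tau_u\tau_v\bigr).
\end{align*}
Up to normalization and the twist $\chi$, this is the dual weight of \cite{KM} with $e^{-2l}$ replaced by $i\tan\theta$. Each factor has modulus one. Parseval's formula therefore gives
\begin{equation}\label{norm}
\sum_{s,h}|A^F_h(s)|^2=1 .
\end{equation}
For $D\subset E$ and a set of checks $\sigma$ it also gives
\begin{equation}\label{overlap}
\sum_{s,h}A_h(s)\,\overline{A^{E\setminus D}_h(s+\sigma)}=A^D_0(\sigma),
\end{equation}
because the factors outside $D$ cancel against their conjugates.

We now adapt Berretti's expansion. Let $\Omega_0$ be the left boundary of the rotated code, or the union of column $0$ and row $0$ of the torus. It meets every edge that enters the definition of the class. Fix $D$, $\sigma$, and a set of vertices $\Omega$ containing $\Omega_0$, $\sigma$ and the endpoints of all edges of $D$. Fix also a rule $\rho$, which is either $\rho(s)=\emptyset$ or $\rho(s)=R(s)$.

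A {\it pair} for $(s,h,h')$ consists of $a\subset E$ and $b\subset E\setminus D$ with
\begin{equation}\nonumber
\partial a=s,\quad [a]=h,\quad \partial b=s+\sigma,\quad [b]=h' .
\end{equation}
Let $U$ consist of $\Omega$ and of the vertices connected to $\Omega$ by edges of $a\cup b\cup\rho(s)$. A subscript $U$ means that only edges inside $U$ are kept. We call $(U,a_U,b_U)$ the {\it core} of the pair.

\begin{lemma}[Two Replica Expansion]\label{lem1}
For any set $\mathcal T$ of triples $(s,h,h')$,
\begin{equation}\nonumber
\sum_{\mathcal T}|A_h(s)||A^{E\setminus D}_{h'}(s+\sigma)|\le\sum t^{|a_U|+|b_U|},
\end{equation}
where the right hand sum runs over the distinct cores of pairs for triples in $\mathcal T$.
\end{lemma}
\head{Proof of Lemma \ref{lem1}}
Fix a triple, expand $A_h(s)\overline{A^{E\setminus D}_{h'}(s+\sigma)}$ as a sum over pairs, and group the pairs by their core. Let $F$ be the set of edges with no endpoint in $U$. It is disjoint from $D$, and all its subsets have class zero. Since $\rho(s)$ is fixed, the pairs with a given core are exactly those obtained by adding to $a_U$ and $b_U$ two arbitrary subsets of $F$ with syndrome $s\setminus U$. Their total contribution has modulus at most
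\begin{equation}\nonumber
t^{|a_U|+|b_U|}\,|A^F_0(s\setminus U)|^2 .
\end{equation}
The core determines $s\cap U=\partial a_U$, $h=[a_U]$ and $h'=[b_U]$. So for a fixed core it remains to sum over $s\setminus U$, and by \eqref{norm} this sum is at most one.
\vskip 0.2cm

From now on we choose one pair for each core and write $a,b,R$ for $a_U,b_U,R(s)_U$. We have $\partial(a+b)=\sigma$. When $\rho=R$ we also have $\partial R=\partial a$, $[R]=[R(s)]$ and
\begin{equation}\label{minimal}
|R|\le|f|\quad\text{whenever }\partial f=\partial a ,
\end{equation}
since otherwise $R(s)+R+f$ would be smaller than $R(s)$.

At most $16^n$ connected sets of $n$ edges contain a given vertex, as each is traced by a closed walk of $2n$ steps. Hence, for any set of vertices $\Omega$ and $z\le1/32$,
\begin{equation}\label{animal}
\sum_Yz^{|Y|}\le(1-16z)^{-|\Omega|}\le e^{32z|\Omega|},
\end{equation}
where $Y$ runs over the sets of edges all of whose components meet $\Omega$.

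\section{Proof of Main Theorem}

\noindent{\it Bound on $B$}. Apply Lemma \ref{lem1} with $D=\sigma=\rho=\emptyset$, $\Omega=\Omega_0$ and $h\neq h'$. The set $a+b$ contains a logical path $\ell$, and each edge of $\ell$ lies in exactly one of $a,b$. After removing $\ell$ we are left with two sets having equal syndromes. Each component of their union meets $\Omega_0$ or $\ell$. A component with $n$ edges has weight at most $t^{\max(n,2)}$, because an isolated edge must belong to both sets. The total weight of the components through a given vertex is thus at most $\sum_n48^nt^{\max(n,2)}\le Ct^2$, and
\begin{equation}\nonumber
B\le e^{Ct^2L}\sum_\ell z^{|\ell|},\qquad z=2te^{Ct^2}.
\end{equation}
Suitably oriented, $\ell$ advances by at least $L$ in some coordinate direction. Give the extra weight $u\geq1$ to a forward step and $1/u$ to a backward step. The total weight of one step is $z(u+2+1/u)$ on the torus and $2z(u+1/u)$ for the rotated code. It is at most $1-z^2$ if $u=(1-2z-4z^2)/z$, respectively $u=(1-8z^2)/(2z)$. Summing over all walks,
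\begin{equation}\label{paths}
\sum_\ell z^{|\ell|}\le2L^2z^{-2}u^{-L}.
\end{equation}
For large $L$ this gives $B\le(2t)^Le^{4tL+Ct^2L}$ on the torus and $B\le(4t)^Le^{Ct^2L}$ for the rotated code, which implies the bounds on $B$ in \eqref{toric} and \eqref{rotated}.

\head{Upper bound on $\eps$}
Take $D=\sigma=\emptyset$, $\Omega=\Omega_0$, $\rho=R$ and $h=h'\neq[R(s)]$. Both $a+R$ and $b+R$ contain a logical path, so \eqref{minimal} gives $|a|,|b|\geq L/2$. The set $Y=a\cup b\cup R$ has at most $2(|a|+|b|)$ edges. The core is determined by $Y$ and by one of four labels on each edge, recording its membership in $a$ and $b$. With $t_1=2^{-14}$, \eqref{animal} yields
\begin{equation}\nonumber
\eps\le(t/t_1)^L\sum_Y(4\sqrt{t_1})^{|Y|}\le(e^2t/t_1)^L .
\end{equation}

\head{Lower bound on $\eps$}
We will use syndromes $\sigma$ strung along a logical path, for which the errors of class zero are slightly heavier than the others but much more numerous. Precisely, fix $\Omega\supset\Omega_0$ and a family $\cS$ of syndromes $\sigma\subset\Omega$, called {\it strings}. To each string we attach a set $D$ of edges inside $\Omega$ and integers $w>w'$ such that:
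\begin{itemize}
\item every $f$ with $\partial f=\sigma$ and $[f]=0$ has $|f|\geq w$;
\item some $f'$ with $\partial f'=\sigma$ has $|f'|=w'$.
\end{itemize}
We call $m=w-w'$ the margin. Let $\Delta(\sigma)$ be the sum of $t^{|a|+|b|}$ over the cores, built with $\rho=R$, which satisfy $[a]=[b]$ and $|b|\geq m/2$. Applying \eqref{minimal} to $f'+b$ shows that for any core
\begin{equation}\label{gbound}
g=R+b\quad\text{has}\quad\partial g=\sigma,\quad|g|\le w'+2|b| .
\end{equation}

\begin{lemma}[Trial Vectors]\label{lem2}
Suppose that $m\le\bar m\le|\Omega|$ and $\Delta(\sigma)\le\frac12|A^D_0(\sigma)|$ for all $\sigma\in\cS$. Then
\begin{equation}\nonumber
\eps\geq\frac14\Bigl(\frac{e|\Omega|}{\bar m}\Bigr)^{-\bar m}\sum_{\sigma\in\cS}|A^D_0(\sigma)|^2 .
\end{equation}
\end{lemma}
\vskip 0.2cm
\begin{lemma}[Strings in the Rotated Code]\label{lem3}
The hypotheses of Lemma \ref{lem2} can be met with $|\Omega|\le CL$, $\bar m=3L/\lambda^2$ and
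\begin{equation}\nonumber
\sum_{\sigma\in\cS}|A^D_0(\sigma)|^2\geq(4t)^Le^{(1/200-o(1))L}.
\end{equation}
\end{lemma}
\vskip 0.2cm
\begin{lemma}[Strings in the Toric Code]\label{lem4}
The hypotheses of Lemma \ref{lem2} can be met with $|\Omega|\le C\lambda L$, $\bar m=3t^{3/2}L$ and
\begin{equation}\nonumber
\sum_{\sigma\in\cS}|A^D_0(\sigma)|^2\geq(2t)^Le^{(5.05-o(1))tL}.
\end{equation}
\end{lemma}
\vskip 0.2cm
The prefactor in Lemma \ref{lem2} is $e^{-o(1)L}$ in the first case and $e^{-o(1)tL}$ in the second. The three lemmas therefore complete the proof of Theorem \ref{thm1}. We prove the first one here and the others in the next two sections.

\head{Proof of Lemma \ref{lem2}}
Fix $\sigma$. Call $(s,h)$ good if $h\neq[R(s)]$ and $|(s+\sigma)\cap\Omega|<m$, and consider a core of a pair for $(s,h,h)$ with $(s,h)$ not good. If $h=[R(s)]$ then $[g]=0$, so $|g|\geq w$ and \eqref{gbound} gives $|b|\geq m/2$. Otherwise $|\partial b|\geq m$, and again $|b|\geq m/2$. By Lemma \ref{lem1}, the terms of \eqref{overlap} that are not good contribute at most $\Delta(\sigma)$. Cauchy-Schwarz and \eqref{norm}, applied to the good terms, give
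\begin{equation}\nonumber
\sum_{(s,h)\ \text{good}}|A_h(s)|^2\geq\frac14|A^D_0(\sigma)|^2 .
\end{equation}
Now sum over $\sigma$. Every term on the left is a term of $\eps$. It occurs only for strings within Hamming distance $\bar m$ of $s\cap\Omega$, and there are at most $(e|\Omega|/\bar m)^{\bar m}$ of these.

\section{Proof for the Rotated Code}

\noindent{\it The strings}. Cut the layers into intervals, alternately called gaps and runs, beginning and ending with a gap. A string has one check in each column where two intervals meet. Consecutive checks must be joined by a {\it directed} path, meaning a path with one edge in each layer that it crosses. Across an interval of length $r$ the height changes by $r-2i$ for some $0\le i\le r$, and there are then $\binom ri$ directed paths. Let $w$ and $w'$ be the total lengths of the runs and of the gaps. Let $N$ be the product over the runs of their numbers of directed paths. The parity rule shows that $w$ has the required property, and directed paths across the gaps provide $f'$.

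A {\it half block} is a sequence run, gap, \dots, run, gap, with a height change for each interval, in which the runs and the gaps each have total length $q$. We give it the weight $N^2$. After summing over height changes, a run of length $r$ contributes $\binom{2r}r$ and a gap contributes $r+1$. By Cauchy-Schwarz
\begin{equation}\nonumber
\pi_r:=(r+1)\binom{2r}r\geq4^r,\qquad\text{and}\quad\pi_2=\frac98\,4^2 .
\end{equation}
Let $M$ be the total weight of all half blocks. Apply Cauchy-Schwarz to the compositions of $q$ with a given number of parts, and then to the number of parts. This gives
\begin{equation}\nonumber
M\geq\frac1q\Bigl(\sum_{r_1+r_2+\dots=q}\ \prod_i\sqrt{\pi_{r_i}}\Bigr)^2\geq\frac{16^q}{4q}\Bigl(\frac98\Bigr)^{(q-1)/8}.
\end{equation}
The last step is Jensen's inequality: there are $2^{q-1}$ compositions, and on average at least $(q-1)/8$ parts equal $2$.

A {\it block} is a succession of two half blocks with opposite height changes. By reflection symmetry and Cauchy-Schwarz, the blocks have total weight at least $M^2/(2q+1)$. Since $\frac1{16}\ln\frac98>\frac1{200}$, we can fix a numerical $q$ for which this exceeds $(4e^{1/200})^{4q}$.

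Put $\xi=L/\lambda^2$. The strings of $\cS$ begin with a gap of a fixed length between $1$ and $4q$, which ends at a fixed check of height $y_0=(L\pm1)/2$. They continue with arbitrary blocks. They end with $\lceil\xi\rceil$ repetitions of a run of length $4$ and a gap of length $2$, without height changes. The first length is chosen to make the total equal to $L$. Then $\xi\le m\le3\xi$ and $2w=L+m$, so
\begin{equation}\label{count1}
\sum_{\sigma\in\cS}N^2t^{2w}\geq(4t)^Le^{(1/200-o(1))L}.
\end{equation}
The {\it corridor} is the set of vertices within height $6q$ of $y_0$, and $\Omega$ is its union with $\Omega_0$. Let $D$ be the set of edges that lie on directed paths between the two checks of a run.

\head{Bound on $A^D_0(\sigma)$}
The parts of $D$ belonging to different runs are vertex disjoint and of bounded size, so $A^D_0(\sigma)$ is a product over runs. In the factor of a run of length $r$, the terms with $r$ edges are the directed paths, and they are all equal. The other terms are $O(t^{r+1})$. Hence
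\begin{equation}\label{amp1}
|A^D_0(\sigma)|\geq Nt^we^{-CtL}.
\end{equation}

\head{Bound on $\Delta(\sigma)$}
Let $\partial f=\sigma$. The layers where $f$ has an odd number of edges form the runs if $[f]=0$, and the gaps if $[f]=1$. Call these the odd intervals, and let $k(f)$ be $|f|$ minus their total length. Each layer contributes either $0$ or at least $2$ to $k(f)$. An odd interval is {\it clean} if $f$ has one edge in each of its layers and none in the adjacent layers. There $f$ is a directed path inside the corridor, and inside $D$ if the interval is a run. One layer can spoil at most two odd intervals, so at most $k(f)$ of them are not clean. Let $f^\circ$ be the part of $f$ outside the clean intervals. With $\Lambda=4q+1$ we get
\begin{equation}\label{rigid}
|f^\circ|\le\Lambda k(f).
\end{equation}

For a core counted in $\Delta(\sigma)$ put $f=a+b$ and
\begin{equation}\nonumber
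k=|a|+|b|-w=k(f)+2|a\cap b| .
\end{equation}
Since $b$ avoids $D$, it is contained in $f^\circ\cup(a\cap b)$, a set of at most $\Lambda k$ edges. In particular $k\geq\xi/(2\Lambda)$. By \eqref{gbound}, $k(g)\le2|b|$ whatever the class of $g$. As $R\subset g\cup b$, \eqref{rigid} shows that at most $(2\Lambda+1)|b|$ edges of $R$ are not inside the corridor. Let $Y$ be the union of these edges with $f^\circ$ and $a\cap b$. Then $|Y|\le4\Lambda^2k$.

All other edges of $a\cup b\cup R$ are inside $\Omega$. So every component of $Y$ meets $\Omega$, and $U$ consists of $\Omega$ and the vertices of $Y$. The core is determined by $Y$, the membership of its edges in $a$ and $b$, and the directed paths on the clean runs. The first two data determine $f^\circ$, hence which runs are clean, and there are then at most $N$ choices of paths. Writing $t^k=t^{k/2}t^{k/2}$ and using \eqref{animal},
\begin{align*}
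\Delta(\sigma)&\le Nt^w\,t^{\xi/(4\Lambda)}\sum_Y\bigl(4t^{1/(8\Lambda^2)}\bigr)^{|Y|}\\
&\le Nt^w\exp\Bigl(-\frac L{4\Lambda\lambda}+Ct^{1/(8\Lambda^2)}L\Bigr).
\end{align*}
This is less than half of \eqref{amp1}. Together with \eqref{count1} it proves Lemma \ref{lem3}.

\section{Proof for the Toric Code}

On the square lattice the shortest logical paths are straight. The gain now comes from rare vertical steps and is only of order $t$ per layer, so all losses must be smaller than this. Put $\xi=t^{3/2}L$ and $n_0=\lceil K\lambda\rceil$, where $K$ is a large numerical constant.

\head{The strings}
Label the layers by a cyclic word $x\in\{0,1\}^L$ with $x_1=0$. Its maximal intervals of ones are the runs, and those of zeros are the gaps. Fix a numerical $H$ with $\binom{2H}H\geq1.95^{2H}$, and let $J$ be the smallest multiple of $2H$ above $5tL$. Write $|x|$ for the number of ones, and set $w=|x|+J$ and $w'=L-|x|$. We keep the words with three properties:
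\begin{itemize}
\item[(W1)] any $n$ consecutive layers contain at most $2n/3+2n_0$ ones and at most $2n/3+2n_0$ zeros;
\item[(W2)] $\xi\le w-w'\le3\xi$;
\item[(W3)] the sum of $(r+1)^2$ over the runs of length $r\le10$ is at least $2.7L$.
\end{itemize}
There are at least $2^Le^{-Ct^2L}$ such words. To see this, take $x_2,\dots,x_L$ independent with mean $\frac12-(J-2\xi)/(2L)$. Divide the layers into groups of lengths between $n_0$ and $2n_0$. Property (W1) holds if each group has a fraction of ones in $[\frac13,\frac23]$. By independence and Hoeffding's inequality this has probability at least $(1-t^5)^L$. Property (W2) fails with probability at most $2e^{-t^3L/4}$. Since $\frac14\sum_{r=1}^{10}(r+1)^22^{-r}>2.7$, the bounded differences inequality shows that (W3) fails with probability at most $e^{-L/C}$. So for large $L$ all three hold with probability at least $e^{-3t^5L}$. Finally, each word satisfying (W2) has probability at most $2^{-L}e^{Ct^2L}$.

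Select $J$ runs of length at most $10$, any two of them separated by at least $100$ layers. Give each a step $\pm1$, such that every successive group of $2H$ steps has sum zero. Draw a curve that starts at height $y_0=(L+1)/2$ in layer $1$, moves horizontally, and makes the prescribed step within each selected run. The string $\sigma$ is the set of points where this curve enters or leaves a run. It determines $x$ and the steps. The ends of a run of length $r$ are joined by $r+1$ shortest paths if it has a step, and by one otherwise. Let $N$ be the product of these numbers. The horizontal segments across the gaps provide $f'$.

Choose the $J$ runs one after the other. Each choice removes a bounded amount from the sum in (W3). As $2w=L+J+m$,
\begin{align}
\sum_{\sigma\in\cS}N^2t^{2w}&\geq2^Le^{-Ct^2L}\,t^{L+J+3\xi}\,\frac{(1.95\cdot2.6L)^J}{J!}\nonumber\\
&\geq(2t)^Le^{(5.05-o(1))tL}.\label{count2}
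\end{align}
The corridor is now the set of vertices within height $24n_0+H$ of $y_0$, and $\Omega$ is its union with $\Omega_0$. Let $D$ be the set of edges inside the corridor that do not belong to gap layers.

\head{Errors with syndrome $\sigma$}
We need three estimates. Suppose $\partial f=\sigma$ and the first bit of $[f]$ is zero, so that $f$ has an odd number of edges exactly in the run layers. Put $k(f)=|f|-w$. Declare one edge of $f$ in each run layer to be free, and all others costly. There are $k(f)+J$ costly edges.

Every step is {\it paid for}: $f$ has a vertical edge in a column of the run, or an edge in one of the two adjacent gap layers. Otherwise some row of the run would contain an isolated piece of $f$ with exactly one odd vertex. A nonempty gap layer contains at least two edges and is adjacent to at most one run with a step. Therefore
\begin{equation}\label{gapedges}
k(f)\geq\tfrac12\,\#\{\text{edges of $f$ in gap layers}\}\geq0 .
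\end{equation}
In particular $w$ has the required property.

Next suppose that $f$ is an edge disjoint union of trails joining the checks of $\sigma$ in pairs. Call a trail {\it long} if it has at least $24n_0$ edges. The other trails are {\it short}, and they stay in the corridor. By (W1), a long trail with $n$ edges has at least $n/4$ costly edges. It comes close enough to pay for at most $2+n/100$ steps, and steps that no long trail approaches are paid for by short trails. Writing $f_l$ for the union of the long trails, we get
\begin{equation}\label{long}
|f_l|\le5k(f),\qquad|f_l|\le5(|f|-w').
\end{equation}
The second inequality also holds when the first bit of $[f]$ is one, by the same count with gaps in place of runs and no steps.

Finally, let $\mathcal F$ be the set of $f$ inside the corridor with $\partial f=\sigma$, first class bit zero and $k(f)<L/4$. We claim that
\begin{equation}\label{cells}
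\sum_{f\in\mathcal F}t^{0.98k(f)}\le Ne^{t^{1.9}L}.
\end{equation}
By \eqref{gapedges} some gap layer of $f$ is empty. Cut the corridor at all empty gap layers into rectangular {\it cells}. Then $k(f)$ is the sum over the cells of their excess $k$, defined as the number of edges of $f$ in the cell minus its numbers of run layers and of steps. The excess is even, because a rectangle is bipartite. By the proof of \eqref{gapedges} it is at least the number of gap layers in the cell. If $k=0$, the cell is an empty column or a single run crossed by a shortest path. If $k\geq2$, the cell has at most $3k+6n_0$ layers by (W1), and at most $k+1$ steps. So it contains at most $3k$ vertical edges of $f$, and these determine $f$ in the cell, column by column. They are chosen among at most $Cn_0^2k$ positions. Hence there are at most $(Cn_0^2)^{4k}$ possibilities for a cell with a given first column. Since
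\begin{equation}\nonumber
\sum_{k\geq2}(Cn_0^2)^{4k}t^{0.98k}\le t^{1.9},
\end{equation}
the claim follows.

\head{Bound on $A^D_0(\sigma)$}
The components of $D$ are one rectangle for each run, together with single columns, and $A^D_0(\sigma)$ factorizes over them. In each rectangle the shortest paths give equal terms. By the count of cells just made, the other terms change their sum by a factor $1+O(t^{1.95})$. As $|D|\le Cn_0L$, the cosines cost at most $e^{-Cn_0t^2L}$. Thus
\begin{equation}\label{amp2}
|A^D_0(\sigma)|\geq Nt^we^{-t^{1.9}L}.
\end{equation}

\head{Bound on $\Delta(\sigma)$}
Put $f=a+b$ and $k=|a|+|b|-w$ as before. If $k\geq L/4$, then by \eqref{minimal} the set $a\cup b\cup R$ has at most $10k$ edges. By \eqref{animal} these cores contribute at most
\begin{equation}\label{largek}
t^{w+L/8}\exp\bigl(128\,t^{1/20}|\Omega|\bigr)\le t^we^{-L}.
\end{equation}

Let now $k<L/4$. Split $f=f_s+f_l+f_c$ into edge disjoint short trails, long trails and simple cycles, and split $g=R+b$ in the same way. The trails of $f$ have at least $w'$ edges. So $f_c$ has no cycle winding around the torus, as this would force $k\geq L-m$. Hence $f_s+f_l$ has first class bit zero and
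\begin{equation}\label{split}
k=k(f_s+f_l)+|f_c|+2|a\cap b| .
\end{equation}
The edges of $b_0=b\cap f_s$ lie in gap layers, since $b$ avoids $D$. Now \eqref{gapedges}, \eqref{long} and \eqref{split} give $|b|\le7k$, so $k\geq\xi/14$. From \eqref{gbound} and \eqref{long} we get $|g_l|\le10|b|$. By \eqref{minimal} every cycle of $g$ has at least half of its edges in $b$, so $|g_c|\le2|b|$. The set
\begin{equation}\nonumber
Y=(a\cap b)\cup f_l\cup f_c\cup g_l\cup g_c
\end{equation}
therefore has at most $100k$ edges. All other edges of $a\cup b\cup R$ are on short trails. So again every component of $Y$ meets $\Omega$, and $Y$ determines $U$.

A component of $Y$ is of {\it type one} if it has at least $24n_0$ edges. Otherwise it is of {\it type two} if it contains an edge of $a\cap b$ or a cycle of $f_c$. The remaining components, of {\it type three}, consist of cycles of $g$ and so contain an edge of $b_0$.

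Each long trail can be replaced by a path in the corridor that has the same ends and horizontal displacement and is no longer. So a fixed rule assigns to the set $f_l$ a set $\bar f_l$ inside the corridor, with the same syndrome and first class bit and with $|\bar f_l|\le|f_l|$. Then $\bar f=f_s+\bar f_l$ belongs to $\mathcal F$. If there are $\nu$ components of type two, \eqref{split} gives $k\geq k(\bar f)+2\nu$, whence
\begin{equation}\nonumber
t^k\le t^{k/100}\;t^{0.98k(\bar f)}\;t^{1.96\nu}\;t^{|Y|/10^4}.
\end{equation}
For fixed $k$ we sum this bound over the following data, which determine the core.

(i) The set $\bar f$. By \eqref{cells} this gives a factor $Ne^{t^{1.9}L}$.

(ii) The components of types one and two, each edge being labelled by its membership in $a$, $b$ and $f_l$. With $z=128t^{1/10^4}$, those through a given vertex have total weight at most
\begin{equation}\nonumber
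\sum_{n\geq24n_0}z^n+t^{1.96}\sum_{n\geq1}z^n\le2t^{1.96}.
\end{equation}
This gives a factor $\exp(2t^{1.96}|\Omega|)\le e^{t^{1.9}L}$. At this point $f_l$ is known, and therefore so is $f_s$.

(iii) The set $b_0$. By \eqref{gapedges} there are at most $2^{2k}$ choices.

(iv) The components of type three. They are attached to at most $2k$ known edges, so \eqref{animal} gives a factor $e^{2k}$.

The cores with $k<L/4$ thus contribute at most
\begin{equation}\nonumber
Nt^we^{2t^{1.9}L}\sum_{k\geq\xi/14}\bigl(30t^{1/100}\bigr)^k\le Nt^we^{2t^{1.9}L-t^{3/2}L}.
\end{equation}
The sum of this and \eqref{largek} is less than half of \eqref{amp2}. Together with \eqref{count2} this proves Lemma \ref{lem4}.

\section{Exactness of the Pauli Description}\label{sec:pauli}

We now translate Theorem \ref{thm1} into statements about channels. Let $\mathcal N$ be the logical operation that applies $K_s$ of \eqref{kraus} and outputs the syndrome $s$. Let $\mathcal N_P$ be its Pauli version, which applies $\bar Z^h$ and outputs $s$ with probability $|A_{h+[R(s)]}(s)|^2$. Discarding the syndrome gives channels $\mathcal E$ and $\mathcal E_P$. Denote by $\eps_T$ and $\eps_{T,P}$ their entanglement infidelities after $T$ repetitions.

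For the rotated code the two classes contain errors whose weights have opposite parities. So $K_s$ is, up to a phase, $\sqrt{p(s)}\,e^{i\phi_s\bar Z}$, where $p(s)$ is the probability of $s$. The {\it coherence ratio} of \cite{BEKP} is
\begin{equation}\nonumber
\Gamma=\frac{\sum_sp(s)|\sin\phi_s|}{\sum_sp(s)\sin^2\phi_s}.
\end{equation}

\begin{theorem}[Exactness of the Pauli Description]\label{thm2}
Under the conditions of Theorem \ref{thm1}, put $\delta=e^{-\kappa L}$.
\begin{itemize}
\item[(a)] $\|\mathcal N-\mathcal N_P\|_\diamond\le2\delta\eps$, and consequently
$\bigl|\,\|\mathcal E-\mathrm{id}\|_\diamond-2\eps\bigr|\le2\delta\eps$.
\item[(b)] $|\eps_T/\eps_{T,P}-1|\le3\delta$ for $1\le T\le1/\eps$.
\item[(c)] For the rotated code, $1\le\Gamma\le1+\delta$.
\item[(d)] If the physical noise is replaced by its twirl, that is, by independent $Z$ errors of probability $\sin^2\theta$, the decoder fails with probability at most $\delta\eps$.
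\end{itemize}
\end{theorem}
\head{Proof of Theorem \ref{thm2}}
The difference $\mathcal N-\mathcal N_P$ consists of the terms $h\neq h'$, each of diamond norm $|A_h(s)||A_{h'}(s)|$. So its norm is at most $2B$. As $\|\mathcal E_P-\mathrm{id}\|_\diamond=2\eps$, (a) follows from \eqref{main}.

By telescoping, $\|\mathcal E^T-\mathcal E_P^T\|_\diamond\le2T\delta\eps$, so $|\eps_T-\eps_{T,P}|\le T\delta\eps$. The event that exactly one round fails gives $\eps_{T,P}\geq T\eps(1-\eps)^{T-1}\geq T\eps/e$. This proves (b).

For (c), the denominator of $\Gamma$ is $\eps$, while $B=\sum_sp(s)|\sin\phi_s\cos\phi_s|$. It suffices to note that $0\le|\sin\phi|-\sin^2\phi\le|\sin\phi\cos\phi|$.

For (d) we use the argument of \cite{Dennis}. If the decoder fails on the error $a$, then $a+R(\partial a)$ contains a logical path $\ell$, and by minimality at least half of its edges are in $a$. The failure probability is thus at most $\sum_\ell(2t)^{|\ell|}$. By \eqref{paths} this sum satisfies the bounds on $B$ in \eqref{toric} and \eqref{rotated}.

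\section{Discussion}

The quantity $B$ does not depend on the decoder, but the conclusion of Theorem \ref{thm1} does. Consider the optimal Pauli decoder, which selects the class of largest amplitude. Its error probability is at most $B$, so it beats every minimum weight decoder by a factor $e^{-\kappa L}$. On the rotated code it has $|\sin\phi_s|\le1/\sqrt2$ for all $s$, hence $\Gamma\geq\sqrt2$ at every distance. The convergence of $\Gamma$ to one is therefore not a property of the code alone.

Our estimates are perturbative and the resulting $\theta_0$ is far below the threshold. Whether \eqref{main} holds up to the threshold of the decoder is an open question. We have also assumed ideal syndrome measurements.

Finally, the lower bounds \eqref{amp1} and \eqref{amp2} use the fact that shortest errors with the same endpoints have the same phase. Lemmas \ref{lem1} and \ref{lem2} do not rely on this. It would be interesting to apply them to angles of varying sign or to other rotation axes, where the interference can be destructive.

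\end{document}
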